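\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Zn}{\mathcal{Z}_n(\mathcal{P})}
\newcommand{\Qn}{\mathcal{Q}_n(\mathcal{P})}
\newcommand{\Bn}{\mathcal{B}_n(\mathcal{P})}
\newcommand{\FX}{\mathcal{FX}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
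\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Swapping bracket via projections]{Swapping bracket of Fock--Goncharov coordinates via projections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sun proved that, for any ideal triangulation of a disk $D_k$ with $k$ marked
boundary points, the Fock--Goncharov algebra of $\mathcal{X}_{\PGL_n,D_k}$
embeds as a Poisson algebra into the {\em rank $n$ swapping multifraction
algebra}. We give a short proof by linear algebra. The swapping bracket of two
determinants is written in terms of traces of products of projections. Because
the subspaces of a flag are nested, the bracket of two Fock--Goncharov
coordinates then reduces to a single trace.
\end{abstract}

\maketitle

\section{Introduction}
We compute the {\em swapping bracket} of Fock--Goncharov coordinates using
projections and their traces.

\subsection{Background and motivation}
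Moduli spaces of flat connections on a surface carry the Poisson structure of
Atiyah--Bott \cite{AB83} and Goldman \cite{G84}, which Fock and Rosly
\cite{FR99} described by means of graph connections. It has two combinatorial
models of rather different appearance. Fock and Goncharov \cite{FG06} attached
to each ideal triangulation a system of coordinates whose brackets are read off
from a quiver. Labourie \cite{L18} introduced the swapping algebra, whose
generators are the oriented chords of a circle and whose bracket exchanges the
endpoints of two linked chords.

Sun \cite{Su17} defined the rank $n$ swapping algebra by setting all
$(n+1)\times(n+1)$ determinants of chords equal to zero, and used it to compare
the two models on a disk. He treated $n=2$ in \cite{Su17}, $n=3$ in
\cite{Su14}, and all $n$ in \cite{Su15}. The purpose of this note is to give a
simpler proof of the theorem for all $n$.

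\subsection{The main result}
\emph{Throughout, $\K$ is a field of characteristic zero, $n\geq 2$ and
$k\geq 3$. As in \cite{Su15}, marked points of the disk are printed in bold.}

Let $\cT$ be an ideal triangulation of $D_k$ and let $\cT_n$ be its
$n$-triangulation. Each interior vertex $V$ of $\cT_n$ carries a coordinate
$X_V=\prod_U\Omega_U^{\varepsilon_{VU}}$, where the $\Omega_U$ are determinants
of basis vectors of flags and $\varepsilon$ is the matrix of a quiver. These
coordinates generate a field $\FX(\cT_n)$ with the Poisson bracket
\begin{equation}\label{eq:FG}
\{X_V,X_{V'}\}_n=\varepsilon_{VV'}\,X_V\,X_{V'}.
\end{equation}
This is the bracket that \cite{Su15} also calls the Goldman bracket; see
Remark 3.9 there. Split each marked point $\bx$ into $n-1$ points $x_i$ of the
circle, and call the resulting set $\cP$. Fix distinct $u_1,\dots,u_n\in\cP$.
Sun's map $\theta_{\cT_n}$ replaces the $i$-th basis vector of the flag at $\bx$
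by the vector of chords $(x_iu_1,\dots,x_iu_n)$. This turns $\Omega_U$ into a
determinant of chords $\Delta_U$.

\begin{thm}\label{thm:intro}
{\sc[Sun \cite[Theorems 1.1 and 5.5]{Su15}; Theorem \ref{thm:main} below]}
For every ideal triangulation $\cT$ of $D_k$, the rule
$\theta_{\cT_n}(X_V)=\prod_U\Delta_U^{\varepsilon_{VU}}$ defines an injective
Poisson homomorphism from $(\FX(\cT_n),\{\cdot,\cdot\}_n)$ to the rank $n$
swapping multifraction algebra $(\Bn,\{\cdot,\cdot\})$. It is independent of
$u_1,\dots,u_n$.
\end{thm}

The proof in \cite{Su15} starts from a formula for the bracket of a chord with
a determinant, obtained by induction in \cite[Lemma 3.5]{Su17}. It then computes
the bracket of two determinants, with auxiliary points in special position and
under an inequality on the indices \cite[Proposition 5.7]{Su15}. Next comes the
bracket of two oriented edge ratios \cite[Proposition 5.12]{Su15}, and finally
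that of two coordinates. Each stage has its own case analysis.

Our proof has two steps. The vectors in $\Delta_U$ form a basis, so they define
one projection $\pi^U_\bx$ for each marked point $\bx$.
\begin{enumerate}
\item The linking number is half a sum of four signs. It follows that
$\{\Delta_U,\Delta_W\}/\Delta_U\Delta_W$ equals
$\frac12\sum_{\bx\neq\by}\pm\tr(\pi_\bx^U\pi_\by^W)$, up to terms which cancel
in ratios (Lemma \ref{lem:bracket}). This holds for all $U,W$ and all positions
of the $u_i$.
\item Add up these traces over $U$ with the weights $\varepsilon_{VU}$. One
obtains a matrix indexed by $(\bx,\by)$ whose row sums, column sums and diagonal
vanish. The signed sum therefore collapses to one entry, which is
$-\delta_{VW}$ because flags are nested (Proposition \ref{prop:main}).
\end{enumerate}
A second sum, over $W$, gives \eqref{eq:FG}. In particular we never list the
relative positions of two coordinates. Injectivity comes from an explicit left
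inverse (Proposition \ref{prop:theta}). The only results quoted for Theorem
\ref{thm:intro} are those needed to define the two algebras in its statement;
they are recalled in Sections \ref{sec:swap} and \ref{sec:FG}.

\subsection{Related work}
The theorem and the map $\theta_{\cT_n}$ are due to Sun. After \cite{Su15}, the
closest work is \cite{Su19}, where the methods of \cite{Su15} are used to
identify the swapping bracket of determinant ratios with a bracket of Gekhtman,
Shapiro and Vainshtein \cite{GSV09} on the Grassmannian. Equation
\eqref{eq:minors} below is a form of that fact, with a direct proof. Pairing an
$X$-coordinate with a single determinant to obtain a Kronecker delta is the idea
behind compatible Poisson structures on cluster algebras \cite{GSV03,BZ05},
although we use no result of that theory. Sums over ordered pairs of marked
points are familiar from the Fock--Rosly bracket \cite{FR99} and from fusion
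\cite{AKM02}. Traces of products of projections are studied together with the
swapping algebra by Bridgeman and Labourie \cite{BL23}.

\section{Rank $n$ swapping algebra}\label{sec:swap}
This section contains the definitions of \cite{L18,Su17} and an additive formula
for the linking number.

Let $\cP\subset S^1$ be finite. Cut the circle at a point $o\notin\cP$ and order
the remaining points anticlockwise. Put $\eta(a,b)=1,0,-1$ when $a<b$, $a=b$,
$a>b$ respectively. An ordered pair $(r,x)$ of points of $\cP$, or {\em chord},
is written $rx$.

\begin{defn}{\sc[linking number]}
The {\em linking number} of two chords is
\[
\cJ(rx,sy)=\tfrac12\,\eta(x,r)\,\big(\eta(x,y)\,\eta(y,r)-\eta(x,s)\,\eta(s,r)\big).
\]
It is the same for every choice of $o$.
\end{defn}

We have $\eta(a,b)\eta(b,c)\eta(a,c)=\eta(a,b)+\eta(b,c)+\eta(c,a)$, since both
sides are alternating in $(a,b,c)$ and equal $1$ when $a<b<c$. Applying this to
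$(x,y,r)$ and to $(x,s,r)$ gives, for any four points, distinct or not,
\begin{equation}\label{eq:link}
2\,\cJ(rx,sy)=\eta(r,s)+\eta(x,y)-\eta(r,y)+\eta(s,x).
\end{equation}

\begin{defn}{\sc[swapping bracket]}
Let $\mathcal{Z}(\cP)$ be the polynomial ring over $\K$ in the chords, modulo
the relations $xx=0$. The {\em swapping bracket} is the biderivation with
\begin{equation}\label{eq:swap}
\{rx,sy\}=\cJ(rx,sy)\cdot ry\cdot sx .
\end{equation}
(If $r=x$ or $s=y$, both sides are zero.) Let $\Zn$ be the quotient of
$\mathcal{Z}(\cP)$ by the ideal generated by the $(n+1)\times(n+1)$ minors of the
matrix $(xy)_{x,y\in\cP}$.
\end{defn}

The swapping bracket is Poisson \cite{L18}. It descends to $\Zn$, and $\Zn$ is
an integral domain \cite[Theorems 1.2 and 1.3]{Su17}. So the bracket extends to
the field of fractions $\Qn$ of $\Zn$. For degree reasons, $xy\neq0$ in $\Zn$
when $x\neq y$. For nonzero $A,B\in\Qn$ we write
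\[
[A,B]=\frac{\{A,B\}}{AB}.
\]
By Leibniz's rule, $[\cdot,\cdot]$ turns products into sums in each argument.

\begin{defn}{\sc[rank $n$ swapping multifraction algebra]}
A {\em cross fraction} is an element $\frac{xz}{xt}\cdot\frac{yt}{yz}$ with
$x\neq t$ and $y\neq z$. Let $\Bn$ be the fraction ring generated by the cross
fractions, that is, the subfield of $\Qn$ which they generate over $\K$. It is
closed under the bracket, because $[rx,sy]$ is a constant times a cross
fraction.
\end{defn}

\section{Fock--Goncharov coordinates}\label{sec:FG}
Here we describe the coordinates of \cite[Section 9]{FG06} for the disk, where
$\mathcal{X}_{\PGL_n,D_k}$ is the space of $k$-tuples of flags modulo $\PGL_n$.

Let $m_b\subset S^1=\partial D_k$ be the set of marked points, and choose
disjoint small arcs around them. In the arc around $\bx\in m_b$ take distinct
points $x_{n-1},\dots,x_1$ in anticlockwise order. They form the {\em block} of
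$\bx$. From now on $\cP$ is the union of the blocks, and the cut $o$ lies outside
the small arcs.

To each $r\in\cP$ attach a vector $e_r$ with $n$ indeterminate coordinates, and
let $L$ be the field of rational functions over $\K$ in all these
indeterminates. The generic flag at $\bx$ consists of the spans of
$e_{x_1},\dots,e_{x_i}$. For each $n$-element subset $I\subset\cP$, fix an
ordering of $I$ and put $\Omega_I=\det(e_r)_{r\in I}$.

\begin{defn}{\sc[$n$-triangulation]}
Let $\cT$ be an ideal triangulation of $D_k$, that is, a triangulation with
vertex set $m_b$. The {\em $n$-triangulation} $\cT_n$ cuts each triangle
$(\bx,\by,\bz)$ of $\cT$ into $n^2$ small triangles. We write their vertices in
barycentric coordinates, as formal sums
\[
V=m\bx+l\by+p\bz,\qquad m,l,p\in\mathbb{Z}_{\geq0},\quad m+l+p=n.
\]
For any $\bw\in m_b$, let $V_\bw$ be the coefficient of $\bw$ in $V$. Let $\cV$
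be the set of vertices of $\cT_n$ other than the corners $n\bx$, and let
$\cV^\circ\subset\cV$ consist of those not on $\partial D_k$. For $V\in\cV$ put
\[
I(V)=\{x_i \mid \bx\in m_b,\ 1\leq i\leq V_\bx\},\qquad \Omega_V=\Omega_{I(V)}.
\]

The arrows of the {\em quiver} are the edges of $\cT_n$ not contained in an edge
of $\cT$. In an anticlockwise triangle $(\bx,\by,\bz)$ they point in the
directions $\by-\bx$, $\bz-\by$ and $\bx-\bz$. Let $\varepsilon_{VU}$ be the
number of arrows from $V$ to $U$ minus the number from $U$ to $V$. We call $U$ a
{\em neighbour} of $V$ if $\varepsilon_{VU}\neq0$.
\end{defn}

\begin{defn}{\sc[rank $n$ Fock--Goncharov algebra]}
For $V\in\cV^\circ$ put $X_V=\prod_{U\in\cV}\Omega_U^{\varepsilon_{VU}}$. These
functions are algebraically independent \cite[Section 9]{FG06}. The {\em rank
$n$ Fock--Goncharov algebra} is the subfield $\FX(\cT_n)\subset L$ which they
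generate over $\K$, with the bracket \eqref{eq:FG}.
\end{defn}

Suppose that $V$ is interior to an anticlockwise triangle $(\bx,\by,\bz)$, or
that $V$ lies on the common side of two anticlockwise triangles $(\bx,\by,\bz)$
and $(\bx,\bz,\bt)$. Then, respectively,
\begin{equation}\label{eq:X}
X_V=\frac{\Omega_{V+\by-\bx}\,\Omega_{V+\bz-\by}\,\Omega_{V+\bx-\bz}}
{\Omega_{V+\bx-\by}\,\Omega_{V+\by-\bz}\,\Omega_{V+\bz-\bx}}
\qquad\text{or}\qquad
X_V=\frac{\Omega_{V+\by-\bx}\,\Omega_{V+\bt-\bz}}
{\Omega_{V+\by-\bz}\,\Omega_{V+\bt-\bx}}.
\end{equation}
These are the triple ratio and the edge function, as in
\cite[Remark 3.6]{Su15}. The orderings of the sets $I$ affect only the signs of
the $X_V$, hence neither the field nor its bracket.

In both formulas, each marked point $\bw$ has the same list of coefficients in
the numerator as in the denominator, up to order. Thus for $V\in\cV^\circ$,
$\bw\in m_b$ and any function $\phi:\mathbb{Z}\to\K$,
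\begin{equation}\label{eq:balance}
\sum_{U}\varepsilon_{VU}\,\phi(U_\bw)=0;\qquad\text{in particular}\qquad
\sum_U\varepsilon_{VU}=0.
\end{equation}

\section{$(n\times n)$-determinant ratios}\label{sec:ratio}
In this section we construct $\theta_{\cT_n}$ and show that it embeds
$\FX(\cT_n)$ in $\Bn$. Fix distinct $u_1,\dots,u_n\in\cP$ and put
\[
\vec r=(ru_1,\dots,ru_n)\in\Qn^n,\qquad
\Delta_I=\det(\vec r\,)_{r\in I},\qquad \Delta_V=\Delta_{I(V)}.
\]
Let $\mathcal{F}\subset L$ be the field generated over $\K$ by all ratios
$\Omega_I/\Omega_J$. By \eqref{eq:X}, it contains $\FX(\cT_n)$ for every $\cT$.

\begin{prop}\label{prop:theta}
Every $\Delta_I$ is nonzero, and $\theta(\Omega_I/\Omega_J)=\Delta_I/\Delta_J$
defines an injective $\K$-algebra homomorphism $\theta:\mathcal{F}\to\Qn$. It is
independent of $u_1,\dots,u_n$.
\end{prop}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the basis dual to the basis
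$e_{u_1},\dots,e_{u_n}$ of $L^n$. Put $\beta_{u_i}=\lambda_{i+1}$, with indices
modulo $n$, and $\beta_s=0$ for the other $s\in\cP$. The matrix
$(\beta_s(e_r))_{r,s\in\cP}$ has zero diagonal and rank at most $n$, so
$rs\mapsto\beta_s(e_r)$ defines a homomorphism $\ev:\Zn\to L$. We have
$\ev(\Delta_I)=c\,\Omega_I$ with $c=\det(\beta_{u_1},\dots,\beta_{u_n})\neq0$.
Hence $\Delta_I\neq0$, and $\ev$ extends to the ring obtained from $\Zn$ by
inverting all the $\Delta_I$.

The substitution $e_r\mapsto\vec r$ maps the $\K$-algebra generated by the ratios
$\Omega_I/\Omega_J$ to this ring, and $\ev$ is a left inverse. So the
substitution is injective on that algebra and extends to its field of fractions
$\mathcal{F}$.

Finally, the matrix $(rs)_{r,s\in\cP}$ has rank at most $n$ over $\Qn$, and we
have just seen that any $n$ of its columns are independent. Another choice of
$u_1,\dots,u_n$ therefore multiplies all the vectors $\vec r$ by one invertible
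matrix, which does not change $\Delta_I/\Delta_J$.
\end{proof}

\begin{defn}
Let $\theta_{\cT_n}$ be the restriction of $\theta$ to $\FX(\cT_n)$. Thus
$\theta_{\cT_n}(X_V)=\prod_U\Delta_U^{\varepsilon_{VU}}$, as in
\cite[Definition 5.1]{Su15}.
\end{defn}

\begin{prop}\label{prop:image}
The homomorphism $\theta_{\cT_n}$ takes values in $\Bn$.
\end{prop}

\begin{proof}
By \eqref{eq:balance}, rescaling a column or a row of the matrix $(ru_j)_{r,j}$
leaves $\prod_U\Delta_U^{\varepsilon_{VU}}$ unchanged. (For the row $x_i$, take
$\bw=\bx$ and let $\phi$ be the indicator function of $[i,\infty)$.) Since
$\#\cP=k(n-1)>n$, there is a point $q\in\cP\setminus\{u_1,\dots,u_n\}$. For each
$r\in\cP$ choose $r'\in\{u_1,\dots,u_n\}$ with $r'\neq r$. Multiply row $r$ by
$qr'/rr'$ and divide column $j$ by $qu_j$. The entries become the cross fractions
$\frac{ru_j}{rr'}\cdot\frac{qr'}{qu_j}$, so $\theta_{\cT_n}(X_V)\in\Bn$.
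\end{proof}

\section{Main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
{\sc[Main result]}
The injective homomorphism $\theta_{\cT_n}:\FX(\cT_n)\to\Bn$ carries
$\{\cdot,\cdot\}_n$ to the swapping bracket.
\end{thm}

\subsection{Projections and the bracket of two determinants}
Let $U\in\cV$. Since $\Delta_U\neq0$, we have a direct sum
\[
\Qn^n=\bigoplus_{\bx\in m_b}\operatorname{span}(\vec x_i\mid 1\leq i\leq U_\bx).
\]
Let $\pi_\bx^U$ be the projection onto the summand indexed by $\bx$; it is zero
if $U_\bx=0$. For $U,W\in\cV$ and $\bx,\by\in m_b$ put
\[
T_{\bx\by}(U,W)=\tr\big(\pi_\bx^U\,\pi_\by^W\big).
\]

\begin{lem}\label{lem:trace}
The matrix $T=T(U,W)$ has the following properties.
\begin{enumerate}
\item $\sum_\by T_{\bx\by}=U_\bx$ and $\sum_\bx T_{\bx\by}=W_\by$.
\item $T_{\bx\bx}=\min\{U_\bx,W_\bx\}$.
\item If $\bx\neq\by$, then $T_{\bx\by}=0$ unless $U_\bx>W_\bx$ and $U_\by<W_\by$.
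\end{enumerate}
\end{lem}

\begin{proof}
Each family of projections sums to the identity, and the trace of a projection
is its rank. This gives (1). If $W_\by\leq U_\by$, then the image of $\pi^W_\by$
lies in that of $\pi^U_\by$. Hence $\pi^U_\by\pi^W_\by=\pi^W_\by$, and
$\pi^U_\bx\pi^W_\by=0$ for $\bx\neq\by$. Together with the symmetry
$T_{\bx\by}(U,W)=T_{\by\bx}(W,U)$, this gives (2) and (3).
\end{proof}

\begin{lem}\label{lem:bracket}
There is a family $(h_U)_{U\in\cV}$ in $\Qn$ such that, for all $U,W\in\cV$,
\[
2\,[\Delta_U,\Delta_W]=\sum_{\bx,\by\in m_b}\eta(\bx,\by)\,T_{\bx\by}(U,W)-h_U+h_W.
\]
\end{lem}

\begin{proof}
In this proof $a$ runs over $I(U)$, $b$ over $I(W)$, and $i,j$ over
$1,\dots,n$. Let $(f_a)$ and $(g_b)$ be the bases dual to $(\vec a)$ and
$(\vec b)$. Their coefficients are the entries of the inverses of the matrices
$(au_i)$ and $(bu_j)$, so
\begin{equation}\label{eq:dual}
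\sum_a f_{a,i}\cdot au_j=\delta_{ij}=\sum_b g_{b,j}\cdot bu_i .
\end{equation}
Any derivation $\partial$ satisfies Jacobi's formula
$\partial\det A=\det A\cdot\tr(A^{-1}\partial A)$. Applying it in both arguments
of the bracket, we get
$[\Delta_U,\Delta_W]=\sum f_{a,i}\,g_{b,j}\,\{au_i,bu_j\}$. By \eqref{eq:swap}
and \eqref{eq:link}, twice this is
\[
\sum_{a,b,i,j}\big(\eta(a,b)+\eta(u_i,u_j)-\eta(a,u_j)+\eta(b,u_i)\big)\,
(f_{a,i}\cdot au_j)\,(g_{b,j}\cdot bu_i).
\]
Each of the last three signs is independent of $a$ or of $b$, and summing over
that index forces $i=j$ by \eqref{eq:dual}. So the second sign contributes $0$.
The third contributes $-h_U$, where
$h_U=\sum_{a,i}\eta(a,u_i)\,f_{a,i}\cdot au_i$ does not involve $W$. The fourth
contributes $h_W$. Thus
\begin{equation}\label{eq:minors}
2\,[\Delta_U,\Delta_W]=\sum_{a,b}\eta(a,b)\,f_a(\vec b)\,g_b(\vec a)-h_U+h_W.
\end{equation}

Now group the pairs $(a,b)$ by blocks. For $\bx\neq\by$, the pairs with $a$ in
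the block of $\bx$ and $b$ in the block of $\by$ contribute
$\eta(\bx,\by)\tr(\pi^U_\bx\pi^W_\by)$. A pair $a=x_m$, $b=x_l$ in one block
contributes nothing. Indeed, if $l=m$ then $\eta(a,b)=0$; if $l<m$ then
$b\in I(U)$, so $f_a(\vec b)=0$; and if $l>m$ then $a\in I(W)$, so
$g_b(\vec a)=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{prop}\label{prop:main}
{\sc[Main proposition]}
Let $V\in\cV^\circ$ and $W\in\cV$, and put $M=\sum_U\varepsilon_{VU}\,T(U,W)$. Then
\[
S:=\frac12\sum_{\bv,\bw\in m_b}\eta(\bv,\bw)\,M_{\bv\bw}=-\delta_{VW}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:trace}(1),(2) and \eqref{eq:balance}, all row sums, column sums
and diagonal entries of $M$ are zero. Hence $S=\sum_{\bv<\bw}M_{\bv\bw}$. Moving
the cut $o$ past the first marked point removes the row of that point from this
sum and adds its column. So $S$ does not depend on $o$.

Take a closed triangle $\tau$ of $\cT$ containing $W$. Name its vertices
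$\bx,\by,\bz$ anticlockwise, subject to the following rule.
\begin{itemize}
\item If $V$ is not interior to $\tau$, then $V$ lies on the side $\bx\bz$ or is
separated from $\by$ by that side.
\item If $V$ is interior to $\tau$ and $V\neq W$, then $W_\bz<V_\bz$. This can be
arranged because the coefficients of $V$ and of $W$ both sum to $n$.
\end{itemize}
A triangle of $\cT$ containing $V$ then has no vertex in the open anticlockwise
arcs from $\bx$ to $\by$ and from $\by$ to $\bz$. Every neighbour of $V$ lies in
such a triangle, so the rows of $M$ indexed by points of these arcs vanish. Since
$W\in\tau$, so do all columns other than $\bx,\by,\bz$. Place $o$ just before
$\bx$. As the rows $\bx$ and $\by$ sum to zero, we obtain
\begin{equation}\label{eq:entry}
S=M_{\bx\by}+M_{\bx\bz}+M_{\by\bz}=M_{\by\bz}=-M_{\by\bx}.
\end{equation}

If $V\notin\tau$, then every neighbour $U$ of $V$ has $U_\by=0$. So the row $\by$
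vanishes and $S=0$.

If $V\in\tau$ and $V\neq W$, then $W_\bw<V_\bw$ for some $\bw\in\{\bx,\bz\}$. For
$V$ interior to $\tau$ this is our rule, and for $V$ on the side $\bx\bz$ it
follows from $V_\bx+V_\bz=n$. Every neighbour $U$ of $V$ has
$U_\bw\geq V_\bw-1\geq W_\bw$. So $M_{\by\bw}=0$ by Lemma \ref{lem:trace}(3), and
$S=0$ by \eqref{eq:entry}.

If $V=W$, then by Lemma \ref{lem:trace}(3) the only neighbour that can contribute
to $M_{\by\bz}$ is $U=V+\by-\bz$, and $\varepsilon_{VU}=-1$ by \eqref{eq:X}. By
the same lemma, the row $\by$ of $T(U,V)$ has sum $V_\by+1$, its diagonal entry is
$V_\by$, and its entries outside the columns $\by,\bz$ vanish. So
$T_{\by\bz}(U,V)=1$ and $S=-1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $V,V'\in\cV^\circ$. Multiply the identity of Lemma \ref{lem:bracket} by
$\frac12\varepsilon_{VU}\varepsilon_{V'W}$ and sum over $U$ and $W$. The terms
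$h_U$ and $h_W$ drop out by \eqref{eq:balance}, and Proposition \ref{prop:main}
gives
\[
\big[\theta_{\cT_n}(X_V),\theta_{\cT_n}(X_{V'})\big]
=-\sum_W\varepsilon_{V'W}\,\delta_{VW}=\varepsilon_{VV'}.
\]
So $\theta_{\cT_n}$ preserves the brackets \eqref{eq:FG} of the generators. By
Leibniz's rule it preserves all brackets.
\end{proof}

Together with Propositions \ref{prop:theta} and \ref{prop:image}, this proves
Theorem \ref{thm:intro}.

\begin{remark}
This section uses neither the $(n+1)\times(n+1)$ determinant relations nor the
order of the points within a block. So the last identity already holds in the
field of fractions of $\mathcal{Z}(\cP)$, for any such order.
\end{remark}

\section{Compatibility with flips}
The compatibility statements of \cite[Section 6]{Su15} also follow. Let $\cT$
and $\cT'$ be two ideal triangulations of $D_k$. The coordinates of each are
rational functions of those of the other \cite[Section 10]{FG06}. The {\em
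transition map} $\mu:\FX(\cT'_n)\to\FX(\cT_n)$ sends a function to its expression
in the coordinates of $\cT$.

\begin{cor}
We have $\theta_{\cT_n}\circ\mu=\theta_{\cT'_n}$, and $\mu$ is Poisson.
\end{cor}

\begin{proof}
As subfields of $\mathcal{F}$, the two fields coincide and $\mu$ is the identity.
Both homomorphisms are restrictions of $\theta$, which gives the first claim. By
Theorem \ref{thm:main}, both brackets are the pullback of the swapping bracket by
the injective map $\theta$.
\end{proof}

\begin{thebibliography}{AKM02}

\bibitem[AKM02]{AKM02}
A. Alekseev, Y. Kosmann-Schwarzbach and E. Meinrenken,
\emph{Quasi-Poisson manifolds}, Canad. J. Math. \textbf{54} (2002), 3--29.

\bibitem[AB83]{AB83}
M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces},
Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[BZ05]{BZ05}
A. Berenstein and A. Zelevinsky, \emph{Quantum cluster algebras},
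Adv. Math. \textbf{195} (2005), 405--455.

\bibitem[BL23]{BL23}
M. Bridgeman and F. Labourie, \emph{Ghost polygons, Poisson bracket and
convexity}, arXiv:2307.04380.

\bibitem[FG06]{FG06}
V. V. Fock and A. B. Goncharov, \emph{Moduli spaces of local systems and higher
Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103}
(2006), 1--211.

\bibitem[FR99]{FR99}
V. V. Fock and A. A. Rosly, \emph{Poisson structure on moduli of flat connections
on Riemann surfaces and the $r$-matrix}, Moscow Seminar in Mathematical Physics,
Amer. Math. Soc., 1999, 67--86.

\bibitem[GSV03]{GSV03}
M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Cluster algebras and Poisson
geometry}, Mosc. Math. J. \textbf{3} (2003), 899--934.

\bibitem[GSV09]{GSV09}
M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Poisson geometry of directed
networks in a disk}, Selecta Math. \textbf{15} (2009), 61--103.

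\bibitem[G84]{G84}
W. M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces},
Adv. Math. \textbf{54} (1984), 200--225.

\bibitem[L18]{L18}
F. Labourie, \emph{Goldman algebra, opers and the swapping algebra},
Geom. Topol. \textbf{22} (2018), 1267--1348.

\bibitem[Su14]{Su14}
Z. Sun, Ph.D. thesis, Universit\'e Paris-Sud, 2014, Chapter 3.

\bibitem[Su15]{Su15}
Z. Sun, \emph{Rank $n$ swapping algebra for $\PGL_n$ Fock--Goncharov
$\mathcal{X}$ moduli space}, Math. Ann.; arXiv:1503.00918.

\bibitem[Su17]{Su17}
Z. Sun, \emph{Rank $n$ swapping algebra for the
$\operatorname{PSL}(n,\mathbb{R})$ Hitchin component}, Int. Math. Res. Not.
(2017); arXiv:1411.2796.

\bibitem[Su19]{Su19}
Z. Sun, \emph{Rank $n$ swapping algebra for Grassmannian}, arXiv:1904.06922.

\end{thebibliography}

\end{document}
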